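\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\shA}{\mathscr{A}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\shM}{\mathscr{M}}
\newcommand{\shN}{\mathscr{N}}
\newcommand{\shQ}{\mathscr{Q}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\lra}{\longrightarrow}

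\begin{document}

\title[The Iskovskih Theorem and its exceptions]{A short proof of the Iskovskih Theorem for regular surfaces, with its exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fanelli and Schr\"oer stated a trichotomy for minimal regular surfaces without irregularity and bigenus over arbitrary fields. As stated it is false in characteristic two, because of del Pezzo surfaces of degree sixteen whose existence was recently shown by Tanaka. We give a short proof of the corrected statement, over all fields, and determine the exceptions by explicit equations. It follows that the original trichotomy holds over a field $F$ if and only if the characteristic is not two or $[F:F^2]\leq 4$. The argument rests on Riemann--Roch and one blowing-up, and makes no use of the Minimal Model Program.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

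Over an algebraically closed field, \emph{Castelnuovo's Criterion} recognizes the rational surfaces by the vanishing of the irregularity $h^1(\O_X)$ and the bigenus $h^0(\omega_X^{\otimes 2})$. Over other fields these conditions no longer force rationality, but they still restrict the minimal models. Extending work of Manin \cite{Manin}, Iskovskih \cite{Iskovskih} showed that a minimal smooth surface of this kind is a plane or a quadric, or is fibered in conics over a conic, or has Picard group generated by $\omega_X$.

The main theorem of Fanelli and Schr\"oer (\cite{FS}, Theorem 3.1) asserts the same trichotomy for \emph{regular} surfaces over arbitrary fields. \emph{In this generality the assertion is false, and a fourth case has to be added.} The purpose of this note is to prove the corrected theorem by a short and elementary argument, with no further hypothesis on the surface or the field.

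To describe the fourth case, let $F$ be a field of characteristic two. A triple $a=(a_1,a_2,a_3)$ of elements of $F$ is \emph{$2$-independent} if $[F^2(a_1,a_2,a_3):F^2]=8$. Define $X_a\subset\PP^5$ by the four equations
\begin{equation}\label{equations}
\begin{aligned}
y_1^2&=a_3x_2^2+a_2x_3^2, &\qquad y_2^2&=a_1x_3^2+a_3x_1^2,\\
y_3^2&=a_2x_1^2+a_1x_2^2, &\qquad 0&=x_1y_1+x_2y_2+x_3y_3.
\end{aligned}
\end{equation}

\begin{maintheorem}[see Thm.\ \ref{main}]
Let $F$ be any field, and $X$ a minimal regular surface over $F$ with $h^0(\O_X)=1$ and $h^1(\O_X)=h^0(\omega_X^{\otimes2})=0$. Then at least one of the following is true:
\begin{enumerate}
\item $X$ is isomorphic to $\PP^2$ or to a quadric in $\PP^3$.
\item $X$ admits a morphism $f:X\to B$ with $f_*(\O_X)=\O_B$ whose base and generic fiber are regular genus-zero curves.
\item $\Pic(X)$ is generated by $\omega_X$.
\item $F$ has characteristic two, and $X\simeq X_a$ for a $2$-independent triple $a$.
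\end{enumerate}
\end{maintheorem}

None of the surfaces in the last case can be omitted:

\begin{maintheorem}[see Thm.\ \ref{sixteen} and Cor.\ \ref{sharp}]
For every $2$-independent triple $a$, the surface $X_a$ satisfies the hypotheses of Theorem A, but none of {\rm(i)--(iii)}. It is geometrically non-reduced, with $K_{X_a}^2=16$.
\end{maintheorem}

So the trichotomy of \cite{FS} is valid for all geometrically reduced surfaces. It is valid for all surfaces over $F$ precisely when the characteristic is not two or $[F:F^2]\leq4$.

Regular surfaces over imperfect fields occur as generic fibers of Mori fiber spaces; see \cite{Maddock}, \cite{BFSZ} and \cite{BT} for their geometry. The work closest to this note is a recent paper of Tanaka (\cite{Tanaka26}, Theorem 1.3). In characteristic $p>0$, he proves that a normal $\QQ$-factorial projective surface with $h^0(\O_X)=1$ and $-K_X\equiv rA$, where $r\geq2$ and $A$ is ample and Cartier, is a plane, or a quadric, or has $p=2$, Picard number one and $K_X^2=16$. He also exhibits a regular surface of the last kind, whose discovery he credits to ChatGPT. Thus the existence of exceptions is not new, and by Theorem A his example is one of the $X_a$.

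Combined with the Minimal Model Program \cite{Tanaka18}, Tanaka's theorem yields a version of Theorem A for $p>0$ in which (iv) is replaced by these numerical conditions. His proof uses extremal contractions, the behavior of the canonical class under inseparable base change, the case of algebraically closed fields, and $\alpha_\shL$-torsors. It also covers singular surfaces, which we do not treat. The proof below needs none of these tools, nor any result of \cite{FS}, and it produces the equations of all exceptions.

We start as in Iskovskih's proof, presented in \cite{KSC}, Chapter 3 and adapted to regular surfaces in \cite{FS}, Section 3: adjunction yields integral curves $C$ with $h^1(\O_C)=0$ and $C^2\geq0$. \emph{The main simplification is to choose $C$ with the smallest self-intersection, and then to apply adjunction again, to $K_X+2C$.} Divisors of this shape are familiar from adjunction theory \cite{Fujita}. Put $e=h^0(\O_C)$. We find that $C^2=0$, or $C^2=e$, or else $K_X\sim-2C$ and $C$ generates $\Pic(X)$. This replaces the study of quartic surfaces, space cubics and vector bundles in \cite{FS}, Sections 6--10.

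To bound $e$, we blow up points of $C$ until it becomes a fiber, and look at the base of the fibration. This idea comes from \cite{FS}, Section 5, but here a comparison of degrees suffices. In the remaining case $e=2$, the equations \eqref{equations} are read off from a class in $H^1(X,\O_X(-C))$ that is killed by Frobenius. Such classes are a standard tool, going back at least to Ekedahl \cite{Ekedahl}, and are used for del Pezzo surfaces in \cite{Maddock} and \cite{Tanaka26}.

\medskip
Section \ref{curves} contains preliminaries on curves. In Section \ref{adjunction} we carry out the two adjunction steps, and in Section \ref{constants} we bound $e$. Section \ref{degree sixteen} deals with the surfaces $X_a$. In Section \ref{proofs} we assemble the proof, and locate the step in \cite{FS} that fails.

\section{Curves of genus zero}\label{curves}

Let $F$ be a field of characteristic $p\geq0$. Curves and surfaces are proper over $F$. Degrees, intersection numbers and the dimensions $h^i$ are taken over $F$. A \emph{genus-zero curve} is a curve with $h^0(\O)=1$ and $h^1(\O)=0$ over its own ground field. For an integral curve $C$, we write $e(C)$ for the degree of the field $H^0(C,\O_C)$. The cohomology of every invertible sheaf on $C$ is a vector space over this field, so $e(C)$ divides its degree.

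Let $Y$ be a regular surface with $h^0(\O_Y)=1$. It is integral and projective (\cite{Lipman}, Corollary 27.2), so very ample divisors generate $\Pic(Y)$. We use Serre Duality $h^i(D)=h^{2-i}(K_Y-D)$, and the formulas
$$
\chi(D)=\chi(\O_Y)+\tfrac12D\cdot(D-K_Y),\qquad (K_Y+D)\cdot D=-2\chi(\O_D),
$$
the second for effective $D$. Nef divisors have non-negative self-intersection \cite{Kleiman}. Blowing up a closed point $y$ gives a regular surface with the same $h^i(\O)$, and the exceptional curve $R\simeq\PP^1_{\kappa(y)}$ has $R^2=K\cdot R=-e(R)$. Every birational morphism of regular surfaces is a composition of such blowing-ups (\cite{Stacks}, Tag 0C5R).

\begin{lemma}\label{sheaves}
Let $C$ be an integral curve with $h^1(\O_C)=0$. Put $E=H^0(C,\O_C)$ and $e=e(C)$, and let $\shM$ be an invertible sheaf of degree $ke$ with $k\geq0$.
\begin{enumerate}
\item The sheaf $\shM$ is globally generated, and $h^0(\shM)=(k+1)e$.
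\item If $k=0$ then $\shM\simeq\O_C$. If $k=1$ then $C\simeq\PP^1_E$.
\item If $k\in\{1,2\}$, there is a reduced finite subscheme $Z$ in the regular locus of $C$ with $h^0(\O_Z)=ke$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\chi(\shM)=(k+1)e>0$, there is a non-zero section. Its zero scheme $T$ is finite, and we have an exact sequence $0\to\O_C\to\shM\to\shM|T\to0$. As $h^1(\O_C)=0$, all sections of $\shM|T$ lift and $h^1(\shM)=0$. This gives (i). For $k=0$ the scheme $T$ is empty. For $k=1$ the sheaf defines a finite morphism $C\to\PP^1_E$ of degree one, which is an isomorphism because $\PP^1_E$ is normal. This gives (ii).

Assertion (iii) is clear for $C\simeq\PP^1_E$. Otherwise $k=2$, and by (ii) every $E$-rational point of $C$ is singular. There is at most one such point. Indeed, since $\dim_EH^0(C,\shM)=3$, some non-zero section would vanish at two of them, with length at least two at each, contradicting $k=2$. By (i) there is thus a non-zero section whose zero scheme $Z$ has no $E$-rational point. Having degree two over $E$, the scheme $Z$ is the spectrum of a field. It is also a Cartier divisor, so $C$ is regular at this point.
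\end{proof}

\begin{definition}
An integral curve $C$ on a regular surface is called \emph{free} if $h^1(\O_C)=0$ and $C^2\geq0$.
\end{definition}

A free curve $C$ is nef, and satisfies $(K+C)\cdot C=-2e(C)$.

\begin{proposition}\label{fibration}
Let $Y$ be a regular surface with $h^0(\O_Y)=1$ and $h^1(\O_Y)=0$, and let $C\subset Y$ be a free curve.
\begin{enumerate}
\item The sheaf $\shL=\O_Y(C)$ is globally generated, with $h^0(\shL)=1+e(C)+C^2$.
\item If $C^2=0$, there is a morphism $f:Y\to B$ with $f_*(\O_Y)=\O_B$ whose base and generic fiber are regular genus-zero curves. Moreover, $C=f^{-1}(b)$ for a closed point $b$ of degree $e(C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The sequence $0\to\O_Y\to\shL\to\shL|C\to0$ is exact on global sections, so (i) follows from Lemma \ref{sheaves}.

If $C^2=0$, then $\shL|C$ is trivial, so some section of $\shL$ has no zero on $C$. Together with the section defining $C$, it gives a morphism $Y\to\PP^1$ having $C$ as a fiber. Let $f:Y\to B$ be the Stein factorization. Then $B$ is a regular curve with $h^0(\O_B)=1$, and $H^1(B,\O_B)\subset H^1(Y,\O_Y)=0$. Since $f$ is faithfully flat and $C$ is integral, $C$ is the fiber over a single reduced point $b\in B$. As $h^1(\O_C)=0$, Cohomology and Base Change (\cite{Hartshorne}, Chapter III, Theorem 12.11) shows that $R^1f_*(\O_Y)$ vanishes near $b$, and that $H^0(C,\O_C)=\kappa(b)$. In particular the generic fiber, which is regular, is a genus-zero curve.
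\end{proof}

\section{Free curves and adjunction}\label{adjunction}

From now on, $X$ is a regular surface over $F$ with
$$
h^0(\O_X)=1\quad\text{and}\quad h^1(\O_X)=h^0(\omega_X^{\otimes2})=0,
$$
and $K=K_X$. Then $h^2(\O_X)=h^0(K)=0$, so $\chi(\O_X)=1$. We assume that $X$ is \emph{minimal}: no integral curve $R$ has $R^2=K\cdot R=-e(R)$. Our aim is the following result, whose proof is finished in Section \ref{proofs}.

\begin{theorem}\label{main}
At least one of the following is true:
\begin{enumerate}
\item $X$ is isomorphic to $\PP^2$ or to a quadric in $\PP^3$.
\item $X$ admits a morphism $f:X\to B$ with $f_*(\O_X)=\O_B$ whose base and generic fiber are regular genus-zero curves.
\item $\Pic(X)$ is generated by $\omega_X$.
\item $p=2$, and $X\simeq X_a$ for a $2$-independent triple $a$.
\end{enumerate}
\end{theorem}

Minimality implies that \emph{every integral curve $\Gamma$ with $K\cdot\Gamma<0$ is nef}. Otherwise $K\cdot\Gamma$ and $\Gamma^2$ would be negative multiples of $e(\Gamma)$ with sum $-2\chi(\O_\Gamma)\geq-2e(\Gamma)$, so both would equal $-e(\Gamma)$.

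The next lemma will be applied three times.

\begin{lemma}\label{key}
Let $D\neq0$ be an effective divisor with $|K+D|=\varnothing$. Suppose that $D-tK$ is nef for some rational number $t\geq0$. Then $D$ has a free irreducible component.
\end{lemma}

\begin{proof}
For every divisor $0<D'\leq D$ we have $h^2(-D')=h^0(K+D')=0$. With $h^1(\O_X)=0$ this gives $h^1(\O_{D'})=0$. In particular,
$$
(1+t)K\cdot D\leq(1+t)K\cdot D+(D-tK)\cdot D=(K+D)\cdot D=-2h^0(\O_D)<0.
$$
So some component $\Gamma$ of $D$ has $K\cdot\Gamma<0$. It is nef with $h^1(\O_\Gamma)=0$, hence free.
\end{proof}

\begin{proposition}\label{existence}
If $\omega_X$ does not generate $\Pic(X)$, then $X$ contains a free curve.
\end{proposition}

\begin{proof}
First, $K$ is not nef. If it were, then $\chi(-K)=1+K^2\geq1$ and $h^2(-K)=h^0(2K)=0$, so $-K$ would be linearly equivalent to an effective divisor. This divisor is non-zero because $h^0(2K)=0$. Then $K$ would have negative degree on an ample curve, a contradiction.

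So there is an integral curve $\Gamma$ with $K\cdot\Gamma<0$, and it is nef. By assumption, the class of some very ample divisor $H$ is not a multiple of $K$. Since $(H+nK)\cdot\Gamma<0$ for large $n$, there is a largest $n\geq0$ with $|H+nK|\neq\varnothing$. Any $D\in|H+nK|$ is non-zero, and Lemma \ref{key} applies with $t=n$.
\end{proof}

\begin{proposition}\label{index two}
Let $C$ be a free curve whose self-intersection is smallest among all free curves on $X$, and put $e=e(C)$. If $C^2\geq2e$, then
$$
K\sim-2C,\qquad C^2=2e,\qquad\Pic(X)=\ZZ C,
$$
and $C$ is ample.
\end{proposition}

\begin{proof}
We have $\chi(K+2C)=1+C^2-2e\geq1$ and $h^2(K+2C)=h^0(-2C)=0$. So there is some $D\in|K+2C|$. Suppose $D\neq0$. Since $C$ is nef and $(K+D)\cdot C=-4e<0$, the system $|K+D|$ is empty. Lemma \ref{key} with $t=1$ gives a free component $\Gamma$ of $D$. As $\Gamma$ is nef and $K\cdot\Gamma<-\Gamma^2$, we have
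$$
\Gamma^2\leq\Gamma\cdot D=K\cdot\Gamma+2\,\Gamma\cdot C<-\Gamma^2+2\,\Gamma\cdot C.
$$
Therefore $\Gamma^2<\Gamma\cdot C\leq D\cdot C=C^2-2e$, contradicting the choice of $C$. Hence $K\sim-2C$, and $(K+C)\cdot C=-2e$ becomes $C^2=2e$.

Now let $H$ be very ample. Take the largest $n\geq0$ with $|H-nC|\neq\varnothing$, and choose $D\in|H-nC|$. Then $|D-C|$ is empty, and hence so is $|K+D|=|D-2C|$. Suppose $D\neq0$. Lemma \ref{key} with $t=n/2$ gives a free component $\Gamma$ of $D$. By the choice of $C$,
$$
\chi(\Gamma-C)=1+\tfrac12(\Gamma^2-C^2)\geq1,
$$
while $h^2(\Gamma-C)=h^0(-C-\Gamma)=0$. So $|\Gamma-C|$ is non-empty, and then so is $|D-C|$, a contradiction. Thus $H\sim nC$. It follows that $C$ is ample and generates $\Pic(X)$.
\end{proof}

\section{Bounding the field of constants}\label{constants}

We keep the assumptions on $X$. The degree of the field of constants of a free curve can be bounded by turning the curve into a fiber.

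\begin{proposition}\label{bound}
Let $C\subset X$ be a free curve, and $e=e(C)$.
\begin{enumerate}
\item If $C^2=e$, then $e=1$ and $X\simeq\PP^2$.
\item If $C^2=2e$ and $\Pic(X)=\ZZ C$, then $e\leq2$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases, Lemma \ref{sheaves} gives a reduced finite subscheme $Z$ in the regular locus of $C$ with $h^0(\O_Z)=C^2$. Let $r:Y\to X$ be its blowing-up. The strict transform $\tilde C$ is isomorphic to $C$, and $\tilde C^2=C^2-h^0(\O_Z)=0$. By Proposition \ref{fibration}, there is a morphism $f:Y\to B$ onto a regular genus-zero curve, with $\tilde C=f^{-1}(b)$ for a point $b$ of degree $e$.

(i) Here $Z$ is one point of degree $e$. The exceptional curve $R$ satisfies $f^*(b)\cdot R=\tilde C\cdot R=e=\deg(b)$. So $R\to B$ has degree one and is an isomorphism, whence $e=h^0(\O_R)=h^0(\O_B)=1$. Now $\O_X(C)$ is globally generated with $h^0=3$ and $C^2=1$. It defines a birational morphism $X\to\PP^2$, which is an isomorphism because $X$ is minimal.

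(ii) The divisor $2b+eK_B$ has degree zero, so it is principal by Lemma \ref{sheaves}. Applying $r_*f^*$ we get $2C\sim-e\cdot r_*f^*(K_B)$. Since $\Pic(X)$ is infinite cyclic with generator $C$, the integer $e$ divides $2$.
\end{proof}

\begin{proposition}\label{quadric}
In the situation of Proposition \ref{index two}, suppose $e=1$. Then $X$ is isomorphic to a quadric in $\PP^3$.
\end{proposition}

\begin{proof}
The ample sheaf $\shL=\O_X(C)$ is globally generated with $h^0(\shL)=4$. It defines a finite morphism $\varphi:X\to\PP^3$ whose image $V$ is not a plane. Since $C^2=2$, the integral surface $V$ is a quadric. Riemann--Roch gives $\chi(\shL^{\otimes n})=(n+1)^2=\chi(\O_V(n))$. So the cokernel of the inclusion $\O_V\subset\varphi_*(\O_X)$ has Hilbert polynomial zero. It therefore vanishes, and $X\simeq V$.
\end{proof}

\section{Surfaces of degree sixteen}\label{degree sixteen}

We first study the schemes $X_a$, and then show that they account for the case $e=2$. Recall that in characteristic two, a triple $a$ is $2$-independent if and only if $da_1,da_2,da_3$ are linearly independent in $\Omega^1_{F/\FF_2}$ (\cite{Matsumura}, \S26). There are then derivations $\partial_i$ of $F$ with $\partial_i(a_j)=\delta_{ij}$.

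\begin{theorem}\label{sixteen}
Suppose $p=2$. Let $a$ be a $2$-independent triple, $S=X_a$ and $\shL=\O_S(1)$.
\begin{enumerate}
\item $S$ is an integral regular surface that is geometrically non-reduced. The projection $\pi=(x_1:x_2:x_3):S\to\PP^2$ is finite and flat of degree four.
\item $h^0(\O_S)=1$ and $h^1(\O_S)=h^2(\O_S)=0$.
\item $\Pic(S)=\ZZ\shL$ and $\omega_S\simeq\shL^{\otimes-2}$, so $K_S^2=16$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \eqref{equations}, the $x_i$ have no common zero on $S$. By symmetry it suffices to examine the chart $x_1=1$. There the last equation reads $y_1=x_2y_2+x_3y_3$, and the first equation is the square of this one, modulo the other two. So the coordinate ring is $F[x_2,x_3,y_2,y_3]/(g_2,g_3)$, where
$$
g_2=y_2^2+a_1x_3^2+a_3,\qquad g_3=y_3^2+a_1x_2^2+a_2.
$$
It is free over $F[x_2,x_3]$ with basis $1,y_2,y_3,y_2y_3$, and all its squares lie in $F[x_2,x_3]$. Thus $\pi$ is finite flat of degree four and a homeomorphism, and $S$ is irreducible.

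Let the $\partial_i$ act on polynomials through their coefficients. Then
$$
\partial_3(g_2)=\partial_2(g_3)=1,\qquad \partial_2(g_2)=\partial_3(g_3)=0.
$$
A derivation maps $\maxid^2$ into $\maxid$. Hence $g_2,g_3$ are linearly independent in $\maxid/\maxid^2$ for every maximal ideal $\maxid$ containing them, and $S$ is regular. Over the algebraic closure, $y_2+\sqrt{a_1}\,x_3+\sqrt{a_3}$ is a non-zero nilpotent.

(ii) Put $\shA=\pi_*(\O_S)$, and define a locally free sheaf $\shQ$ of rank two by
$$
0\lra\O_{\PP^2}(-2)\xrightarrow{(x_1,x_2,x_3)}\O_{\PP^2}(-1)^{\oplus3}\lra\shQ\lra0.
$$
Since $\sum x_iy_i=0$, the sections $1,y_1,y_2,y_3$ define a map $\O_{\PP^2}\oplus\shQ\to\shA$. On the above chart it is the inclusion of the span of $1,y_2,y_3$. So it is injective, and its cokernel $\shN$ is invertible, with local generator $y_2y_3$. Multiplication induces a surjection $\shQ\otimes\shQ\to\shN$, which is alternating because squares lie in $\O_{\PP^2}$. Therefore $\shN\simeq\det(\shQ)=\O_{\PP^2}(-1)$, and we get an exact sequence
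\begin{equation}\label{filtration}
0\lra\O_{\PP^2}\oplus\shQ\lra\shA\lra\O_{\PP^2}(-1)\lra0.
\end{equation}
The sheaves $\O_{\PP^2}(-1)$ and $\O_{\PP^2}(-2)$ have no cohomology, so neither has $\shQ$. Thus $h^i(\O_S)=h^i(\O_{\PP^2})$.

(iii) Twisting \eqref{filtration} gives $\chi(\shL)=3+3+1=7$. Since $(\shL\cdot\shL)=4$, Riemann--Roch yields $(\omega_S\cdot\shL)=-8$.

Let $\shM$ be an invertible sheaf on $S$. The squares of its transition functions come from $\PP^2$, so $\shM^{\otimes2}\simeq\shL^{\otimes n}$ for some $n$. Then $\chi(\shM)=1+(n^2+4n)/2$, so $n$ is even. The sheaf $\shM'=\shM\otimes\shL^{\otimes-n/2}$ is numerically trivial. It has $\chi(\shM')=1$, and $h^2(\shM')=0$ because $(\omega_S\cdot\shL)<0$. Hence it has a non-zero section, and is trivial. So $\shL$ generates $\Pic(S)$, and $(\omega_S\cdot\shL)=-8$ gives $\omega_S\simeq\shL^{\otimes-2}$.
\end{proof}

These surfaces have a geometric origin. In characteristic two, the six squares $x_i^2,y_i^2$ and the form $\sum x_iy_i$ define a morphism from $\PP^5$ to a smooth five-dimensional quadric. This is the morphism behind the Tango bundle (\cite{Tango}, \cite{Faenzi}), and $X_a$ is the preimage of a plane in the quadric.

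We now return to the surface $X$.

\begin{proposition}\label{recognition}
In the situation of Proposition \ref{index two}, suppose $e=2$. Then $p=2$, and $X\simeq X_a$ for a $2$-independent triple $a$.
\end{proposition}

\begin{proof}
Put $\shL=\O_X(C)$ and $E=H^0(C,\O_C)$. Since $\shL^{\otimes-2}\simeq\omega_X$, Serre Duality gives $H^1(X,\shL^{\otimes-2})=0$. Hence $h^0(\O_{2C})=1$, and $C$ is geometrically connected. The quadratic extension $F\subset E$ is therefore inseparable, so $p=2$ and $F$ is infinite. As $\shL$ is ample and globally generated, three general sections $x_1,x_2,x_3$ have no common zero. They define a finite surjection $X\to\PP^2$ of degree $C^2=4$.

The group $H^1(X,\shL^{\otimes-1})$ contains $E/F\neq0$. Represent a non-zero class by a cocycle $(\eta_{\lambda\mu})$ on an affine open covering $(U_\lambda)$. The cocycles $(\eta_{\lambda\mu}^2)$ and $(x_i\eta_{\lambda\mu})$ take values in $\shL^{\otimes-2}$ and $\O_X$. Both sheaves have $H^1=0$, so
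$$
\eta_{\lambda\mu}^2=\theta_\lambda+\theta_\mu,\qquad x_i\eta_{\lambda\mu}=u_{i\lambda}+u_{i\mu}
$$
for certain $\theta_\lambda\in\Gamma(U_\lambda,\shL^{\otimes-2})$ and $u_{i\lambda}\in\Gamma(U_\lambda,\O_X)$. For $\{i,j,k\}=\{1,2,3\}$, the expressions
\begin{equation}\label{coordinates}
a_i=u_{i\lambda}^2+x_i^2\theta_\lambda,\qquad y_i=x_ju_{k\lambda}+x_ku_{j\lambda}
\end{equation}
agree on overlaps. They define $a_i\in H^0(X,\O_X)=F$ and $y_i\in H^0(X,\shL)$. We compute
$$
y_i^2=x_j^2(a_k+x_k^2\theta_\lambda)+x_k^2(a_j+x_j^2\theta_\lambda)=a_kx_j^2+a_jx_k^2.
$$
Moreover $\sum x_iy_i=0$, because each term $x_ix_ju_{k\lambda}$ occurs twice. These are the equations \eqref{equations}, so we obtain a morphism $\varphi:X\to X_a$ over $\PP^2$.

Next we check that $a$ is $2$-independent. Trivialize $\shL$ at the generic point, so that all the above sections become elements of the function field $F(X)$. No $\theta_\lambda$ is a square in $F(X)$. Indeed, the $\theta_\lambda$ differ by squares, so otherwise $\theta_\lambda=\xi_\lambda^2$ for all $\lambda$. Then $\xi_\lambda\in\Gamma(U_\lambda,\shL^{\otimes-1})$ by normality, and $\eta_{\lambda\mu}=\xi_\lambda+\xi_\mu$ would be a coboundary. Consequently $d\theta_\lambda\neq0$ in $\Omega^1_{F(X)/\FF_2}$, and \eqref{coordinates} gives
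$$
da_i=x_i^2\,d\theta_\lambda.
$$
A relation $\sum c_i\,da_i=0$ in $\Omega^1_{F/\FF_2}$ thus implies $\sum c_ix_i^2=0$ on $X$. Since $X\to\PP^2$ is surjective, all $c_i$ vanish.

By Theorem \ref{sixteen}, the surface $X_a$ is integral and regular, and has degree four over $\PP^2$, just as $X$ does. So $\varphi$ is finite and birational with normal target, hence an isomorphism.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\omega_X$ does not generate $\Pic(X)$. By Proposition \ref{existence} there are free curves. Choose one, $C$, with smallest self-intersection. Then $C^2$ is a non-negative multiple of $e=e(C)$.

If $C^2=0$, Proposition \ref{fibration} gives the fibration in (ii). If $C^2=e$, then $X\simeq\PP^2$ by Proposition \ref{bound}. Otherwise Proposition \ref{index two} applies, and Proposition \ref{bound} gives $e\leq2$. For $e=1$ the surface is a quadric by Proposition \ref{quadric}. For $e=2$ it is some $X_a$ by Proposition \ref{recognition}.
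\end{proof}

\begin{corollary}\label{sharp}
For each $2$-independent triple $a$, the surface $X_a$ satisfies the hypotheses of Theorem \ref{main}, but none of the conclusions {\rm(i)--(iii)}. These three conclusions cover all geometrically reduced $X$. They cover all $X$ over $F$ if and only if $p\neq2$ or $[F:F^2]\leq4$.
\end{corollary}

\begin{proof}
By Theorem \ref{sixteen}, the surface $X_a$ is regular with $h^0(\O)=1$ and $h^1(\O)=0$. Its Picard group is generated by an ample sheaf $\shL$ with $\omega\simeq\shL^{\otimes-2}$. So the bigenus vanishes, and $\omega$ is not a generator. Every curve has positive self-intersection, so $X_a$ is minimal and has no fibration over a curve. Planes and quadrics have $K^2=9$ and $K^2=8$, whereas $X_a$ has $K^2=16$.

The other assertions follow from Theorem \ref{main}, because $X_a$ is geometrically non-reduced, and for $p=2$ a $2$-independent triple exists if and only if $[F:F^2]\geq8$.
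\end{proof}

For a concrete counterexample to the trichotomy, take $F=\FF_2(a_1,a_2,a_3)$ with three indeterminates. It also shows where the argument of \cite{FS} breaks down. Let $C\subset X_a$ be the curve $x_1=0$. It has $C^2=4$, and $h^1(\O_C)=0$ since $|K+C|=\varnothing$. All members of $|C|$ are integral, because $C$ is an ample generator of the Picard group. But $y_2/x_3=y_3/x_2$ is a global function on $C$ with square $a_1$, and in fact $h^0(\O_C)=2$.

This contradicts Proposition 4.1 and Theorem 6.1 of \cite{FS}. The last paragraph of the proof of that proposition applies Lemma 1.5 of \cite{FS}, which concerns quadratic extensions, to a residue field that can have degree four. On $X_a$ this happens at the point $x_1=x_2=0$, whose residue field is $F(\sqrt{a_1},\sqrt{a_2})$.

\begin{thebibliography}{99}

\bibitem{BFSZ}
F.~Bernasconi, A.~Fanelli, J.~Schneider, S.~Zimmermann:
Explicit Sarkisov program for regular surfaces over arbitrary fields and applications.
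arXiv:2404.03281.

\bibitem{BT}
F.~Bernasconi, H.~Tanaka:
Geometry and arithmetic of geometrically integral regular del Pezzo surfaces.
arXiv:2408.11378.

\bibitem{Ekedahl}
T.~Ekedahl:
Canonical models of surfaces of general type in positive characteristic.
Publ.\ Math.\ IH\'ES 67 (1988), 97--144.

\bibitem{Faenzi}
D.~Faenzi:
A geometric construction of Tango bundle on $\PP^5$.
arXiv:math/0111207.

\bibitem{FS}
A.~Fanelli, S.~Schr\"oer:
The Iskovskih Theorem for regular surfaces over imperfect fields.
arXiv:2503.10151, version of 13 March 2025.

\bibitem{Fujita}
T.~Fujita:
Classification theories of polarized varieties.
Cambridge University Press, 1990.

\bibitem{Hartshorne}
R.~Hartshorne:
Algebraic geometry.
Springer, 1977.

\bibitem{Iskovskih}
V.~Iskovskih:
Minimal models of rational surfaces over arbitrary fields.
Math.\ USSR Izv.\ 14 (1980), 17--39.

\bibitem{Kleiman}
S.~Kleiman:
Toward a numerical theory of ampleness.
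Ann.\ of Math.\ 84 (1966), 293--344.

\bibitem{KSC}
J.~Koll\'ar, K.~Smith, A.~Corti:
Rational and nearly rational varieties.
Cambridge University Press, 2004.

\bibitem{Lipman}
J.~Lipman:
Rational singularities, with applications to algebraic surfaces and unique factorization.
Publ.\ Math.\ IH\'ES 36 (1969), 195--279.

\bibitem{Maddock}
Z.~Maddock:
Regular del Pezzo surfaces with irregularity.
J.\ Algebraic Geom.\ 25 (2016), 401--429.

\bibitem{Manin}
Yu.~Manin:
Rational surfaces over perfect fields.
Publ.\ Math.\ IH\'ES 30 (1966), 55--113.

\bibitem{Matsumura}
H.~Matsumura:
Commutative ring theory.
Cambridge University Press, 1986.

\bibitem{Stacks}
The Stacks Project, \texttt{https://stacks.math.columbia.edu}.

\bibitem{Tanaka18}
H.~Tanaka:
Minimal model program for excellent surfaces.
Ann.\ Inst.\ Fourier 68 (2018), 345--376.

\bibitem{Tanaka26}
H.~Tanaka:
Unboundedness of regular del Pezzo surfaces over imperfect fields.
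arXiv:2611.24087.

\bibitem{Tango}
H.~Tango:
On morphisms from projective space $\PP^n$ to the Grassmann variety $\mathrm{Gr}(n,d)$.
J.\ Math.\ Kyoto Univ.\ 16 (1976), 201--207.

\end{thebibliography}

\end{document}
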